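\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\HH{\mathrm H}
\newcommand\V{\mathcal V}
\newcommand\LL{\mathcal L}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\ad{\operatorname{ad}}
\newcommand\gr{\operatorname{gr}}
\newcommand\red{\operatorname{red}}
\newcommand\pr{\operatorname{pr}}
\newcommand\dd{\mathrm d}
\newcommand\Kbar{\overline K}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{Local unipotent Kummer maps via Deligne's splitting}
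\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Betts and Dogra on a hyperbolic curve over a $p$-adic field: the description of its $\Q_\ell$-pro-unipotent Kummer map ($\ell\neq p$) by measures on the reduction graph, and the Oda--Tamagawa criterion for path-torsors in depth three. The first follows from a calculation with an $\mathfrak{sl}_2$-triple, which also shortens the recursion defining the measures to a single term. The second follows from this recursion and the maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unipotent Kummer maps}

Let $X$ be a smooth geometrically connected hyperbolic curve over a finite extension $K$ of $\Q_p$, let $b\in X(\Kbar)$, and let $U=\pi_1^{\Q_\ell}(X_{\Kbar},b)$ be the $\Q_\ell$-pro-unipotent \'etale fundamental group for a prime $\ell\neq p$. Sending a point $x$ to the torsor of paths from $b$ to $x$ defines the \emph{Kummer map}
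\[
j\colon X(\Kbar)\to\varinjlim_L\HH^1(G_L,U),
\]
where $L$ runs over the finite extensions of $K$. This map supplies the local conditions away from $\ell$ in the Chabauty--Kim method \cite{Kim}. Betts and Dogra \cite{BD} computed it in terms of the following graph.

\begin{definition}[Reduction graph and reduction map]
A \emph{model} of $X$ is a scheme $\mathcal X=\overline{\mathcal X}\setminus\mathcal D$ over some $\OO_L$ with generic fibre $X_L$, where $\overline{\mathcal X}$ is regular, proper and flat with reduced nodal special fibre, $\mathcal D$ is an \'etale divisor, and each smooth rational component of the geometric special fibre contains at least two points which are nodes or lie on $\mathcal D$. The \emph{reduction graph} $\Gamma$ has a vertex $v$ for each component, labelled by its geometric genus $g(v)$, an edge $e$ of length $l(e)=1/e(L/K)$ for each node, and a half-edge $[0,\infty)$ for each cusp. Up to subdivision it does not depend on the model. Any finite set of points of $X(\Kbar)$ is integral on some model, and $\red(x)\in\Gamma$ denotes the vertex given by the component to which $x$ reduces.
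\end{definition}

\begin{theorem}[{Betts--Dogra \cite[\S1.1]{BD}}]\label{thm:kummer}
There are a $\Q$-vector space $\V=\prod_{n>0}\V_n$, with each $\V_n$ finite-dimensional, and $\V_n$-valued piecewise polynomial measures $\mu_n$ on $\Gamma$, with log poles on half-edges and total mass $0$, which depend only on $\Gamma$ and have the following property. For every $\ell\neq p$ there is an injection
\[
\iota\colon\varinjlim_L\HH^1(G_L,U)\hookrightarrow\V_{\Q_\ell}:=\prod_{n>0}(\Q_\ell\otimes\V_n)
\]
whose image is a graded pro-finite-dimensional subspace, such that
\[
\iota(j(x))=\bigl(\langle\red(x)-\red(b),\mu_n\rangle\bigr)_{n>0}\qquad\text{for all }x\in X(\Kbar).
\]
Here $\langle\cdot,\cdot\rangle$ is the height pairing on $\Gamma$.
\end{theorem}

Our aim is to give a short proof of this theorem. The space $\V$ and the measures $\mu_n$ are defined in \S\ref{s:harmonic}, and are the same as in \cite{BD}. However, our proof produces the measures in a simpler form. If $f_n(x)=\langle x-\red(b),\mu_n\rangle$, then
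\begin{equation}\label{eq:recursion}
\mu_n=-\frac{n-1}{n-2}\sum_e\,[e^*,f_{n-1,e}']\,|\dd s_e|\qquad(n\geq3),
\end{equation}
where $f'_{n-1,e}$ is the derivative along the edge $e$, and $e^*\in\HH^1(\Gamma,\Q)$ sends a cycle to the multiplicity of $e$ in it.

\begin{example}\label{ex:tate}
Let $\Gamma$ be a loop $e$ of length $1$ with one half-edge attached at $\red(b)$, as for a once-punctured Tate curve. In the notation of \S\ref{s:harmonic}, the recursion is solved by Bernoulli polynomials:
\[
f_{n,e}(s)=\frac{n-1}{n!}\bigl(B_n(s)-B_n(0)\bigr)\cdot(\ad e^*)^{n-1}(Ne^*).
\]
\end{example}

\subsection{Oda's theorem for path-torsors}

Oda \cite{Oda} and Tamagawa \cite{Tam} showed that the outer Galois action on the pro-$\ell$ fundamental group detects good reduction. We also reprove the analogue for paths. Write $P_\infty(x,y)=\pi_1^{\Q_\ell}(X_{\Kbar};x,y)$, and write $P_n(x,y)$ for its pushout to the maximal $n$-step unipotent quotient of the fundamental group.

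\begin{theorem}[{Betts--Dogra \cite[\S1.3]{BD}}]\label{thm:oda}
Let $x,y\in X(K)$ be integral on a model $\mathcal X$, and let $3\leq n\leq\infty$. The following are equivalent:
\begin{enumerate}
\item $x$ and $y$ reduce to the same component of the special fibre of $\mathcal X$;
\item $P_n(x,y)$ contains a path fixed by the inertia group $I_K$;
\item $P_n(x,y)$ contains a path fixed by $G_K$.
\end{enumerate}
\end{theorem}

\subsection{Overview of proofs and sections}

The proof of Theorem~\ref{thm:kummer} in \cite{BD} is, to our knowledge, the only previous one in arbitrary depth. It trivialises a graded Hopf groupoid using iterated integrals on $\Gamma$, proves by induction that the trivialisation is approximately compatible with monodromy, and then extracts a second-order differential equation for $j$.

We do not construct a trivialisation. A lemma of Deligne (see \cite{KP}) gives $\operatorname{Lie}(U)$ a bigrading and a derivation $\Lambda$ whose commutator with monodromy is a grading operator. Section~\ref{s:galois} proves this lemma and identifies Galois cohomology with a subspace of $\ker\Lambda$. Section~\ref{s:PL} recalls why inertia acts on paths by Dehn twists, and Section~\ref{s:harmonic} defines the measures. The main step is in Section~\ref{s:computation}. A vanishing cycle is fixed by monodromy, and applying $\Lambda$ twice to this fact determines the derivative of $j$ along an edge. Theorem~\ref{thm:oda} is proved in Section~\ref{s:injectivity} by an argument about two trees. This takes the place of the block decompositions, resistance reductions and classification of involutions in \cite[\S\S9--10]{BD}.

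Several ingredients come from earlier work. The canonical paths of Section~\ref{s:galois} originate with Vologodsky \cite{Vol}, and the normal form for cocycles is a variant of \cite[\S2.2]{BD}. Kato \cite{Kato} uses Deligne's splitting to define heights of motives, and Betts and Litt \cite{BL} apply canonical splittings of the weight filtration to fundamental groupoids; see also \cite{KL}. Section~\ref{s:PL} is the deformation argument of \cite{Oda,AMO} and \cite[\S3]{BD}, with the basepoints treated as marked points. The potential $\Phi$ in Section~\ref{s:injectivity} and the depth two condition on it are from \cite[\S10.1]{BD}. Formula~\eqref{eq:recursion} resembles the recursion for Kawazumi's harmonic Magnus expansion of a Riemann surface \cite{Kaw}. What we believe to be new is the calculation in Section~\ref{s:computation}, formula~\eqref{eq:recursion}, and the depth three argument.

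No result of \cite{BD} is assumed. We do not revisit its classification of the fibres in depth two, its reconstruction theorem, or its Diophantine applications.

\subsection*{Notation and conventions}

Let $q$ be the residue cardinality of $K$. We fix a generator of $\Z_\ell(1)$, so that the tame character is a map $t_\ell\colon I_K\to\Z_\ell$. We fix $\sigma\in I_K$ with $t_\ell(\sigma)=1$ and an \emph{arithmetic} Frobenius $\varphi\in G_K$. Pro-unipotent groups and their torsors are identified with their $\Q_\ell$-points, and paths compose from right to left.

An oriented edge $e$ runs from $\partial_0e$ to $\partial_1e$ and has inverse $\bar e$. A sum $\sum_e$ uses one orientation of each edge, and $\sum_h$ runs over half-edges. A sum $\sum_{\partial_0e=v}$ runs over the oriented edges and the half-edges leaving $v$. We put $h^*=0$ for a half-edge $h$, so that $\sum_{\partial_0e=v}e^*=0$.

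Graded spaces are the products of their graded pieces. In a bigraded space, an element of bidegree $(n,m)$ has \emph{$W$-degree} $n$ and \emph{$M$-degree} $m$; in \cite{BD} this is bidegree $(-n,-m)$. We write $z_n$ and $z^{(m)}$ for the corresponding components of $z$. The operator $Y$ is multiplication by $n-m$ in bidegree $(n,m)$. A \emph{partner} of an operator $N$ of bidegree $(0,2)$ is an operator $\Lambda$ of bidegree $(0,-2)$ with $[\Lambda,N]=Y$. Then $(\Lambda,Y,N)$ is an $\mathfrak{sl}_2$-triple, so the partner is unique.

\section{Galois cohomology and Deligne's splitting}\label{s:galois}

In this section we represent each cohomology class by a unique element of a subspace $\fv$ of $\fu=\operatorname{Lie}(U)$.

\subsection{Splitting the weight filtration}

\begin{lemma}[Deligne]\label{lem:deligne}
Let $V$ be a finite-dimensional $\Q_\ell$-vector space with a grading by $M$-degree, a finite decreasing filtration $W^\bullet$ by graded subspaces, and a filtered endomorphism $D$ of $M$-degree $2$. Suppose that $N=\gr_WD$ has a partner $\Lambda$. Then there is a unique $M$-graded splitting $V\cong\gr_WV$ of the filtration under which $[\Lambda,D]=Y$.

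This splitting is unchanged by rescaling $D$. The splitting and $\Lambda$ are compatible with tensor products, and with filtered $M$-graded maps commuting with $D$.
\end{lemma}

\begin{proof}
Start from any $M$-graded splitting. Changing it replaces $D$ by $g^{-1}Dg$, where $g=1+\sum_{i\geq1}g_i$ and $g_i$ has bidegree $(i,0)$. We need $[\Lambda,(g^{-1}Dg)_i]=0$ for all $i\geq1$. Now $(g^{-1}Dg)_i$ is $[N,g_i]$ plus terms involving only $D,g_1,\dots,g_{i-1}$. The endomorphisms of $W$-degree $i$ form an $\mathfrak{sl}_2$-module, in which those of bidegree $(i,0)$ form the space of weight $i>0$. Thus $\ad\Lambda\circ\ad N$ is invertible on this space, and there is exactly one choice for each $g_i$ in turn.

Uniqueness gives compatibility with rescaling, tensor products, direct sums and isomorphisms. For a general map $f\colon V\to V'$, use the automorphism $(z,z')\mapsto(z,z'+f(z))$ of $V\oplus V'$.
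\end{proof}

Let $H$ be the first $\Q_\ell$-homology of the smooth compactification of $X_{\Kbar}$. Put $W^1\fu=\fu$, $W^2\fu=\ker(\fu\to H)$, and $W^n\fu=\sum_{0<i<n}[W^i\fu,W^{n-i}\fu]$ for $n\geq3$. We use two classical facts.
\begin{enumerate}
\item[(F1)] The Lie algebra $\gr_W\fu$ is generated by $H$ in degree $1$ and by loops around the cusps in degree $2$. There is one relation, the sum of these loops and the non-degenerate element of $\bigwedge^2H$ dual to the Weil pairing. An open subgroup of $G_K$ acts on each of these summands by the cyclotomic character. (For proper $X$ the presentation is due to Labute \cite{Lab}. For affine $X$ it follows from the freeness of $U$.)
\item[(F2)] An open subgroup of $I_K$ acts unipotently on $H$. The eigenvalues of $\varphi$ on $H$ are Weil numbers of absolute value $q^{m/2}$ with $m\in\{0,1,2\}$, and the monodromy operator maps the part with $m=0$ isomorphically onto the part with $m=2$ \cite[Expos\'e IX]{SGA7}.
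\end{enumerate}

Let $G_k$ be the open subgroup of $G_K/\ker t_\ell=\Z_\ell\rtimes\widehat\Z$ topologically generated by $\sigma^k$ and $\varphi^k$. From now on $k$ is a sufficiently divisible positive integer. For large $L$ the group $I_L$ acts unipotently on each $\fu/W^n\fu$. Since $I_L\cap\ker t_\ell$ has pro-order prime to $\ell$, it acts trivially on $U$ and every continuous cocycle is trivial on it. Hence
\[
\varinjlim_L\HH^1(G_L,U)=\varinjlim_k\HH^1(G_k,U).
\]

Give $M$-degree $m$ to the generalised eigenspaces of $\varphi^k$ on $\fu$ whose eigenvalues have absolute value $q^{km/2}$. This is a Lie algebra grading in degrees $m\geq0$. The derivation $N_b=\frac1k\log\sigma^k$ satisfies $\varphi^kN_b\varphi^{-k}=q^kN_b$, so it has $M$-degree $2$. Put $N=\gr_WN_b$. By (F2), $N$ has a partner $\Lambda$ on $H$. Extend $\Lambda$ to a derivation of the free Lie algebra in (F1) which kills the loops around the cusps. The relation is killed by $N$ and $Y$, hence by $\Lambda$. So $N$ has a partner on $\gr_W\fu$.

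We apply Lemma~\ref{lem:deligne} to the quotients $\fu/W^n\fu$ and their Lie brackets. This makes $\fu$ a bigraded Lie algebra with a derivation $\Lambda$ such that
\begin{equation}\label{eq:sl2}
[\Lambda,N_b]=Y,
\end{equation}
and $N$ becomes the component of $N_b$ of $W$-degree $0$. We define
\[
\fv=\{w\in\fu^{(2)}:\Lambda w=0\}.
\]
Since $\varphi^k$ only rescales $N_b$, it preserves the bigrading and $\fv$. Since there are no negative $M$-degrees, $\Lambda$ kills $\fu^{(0)}$ and $\fu^{(1)}$. In particular
\begin{equation}\label{eq:LN}
\Lambda Nc=nc\qquad\text{for }c\in\fu_n^{(0)}.
\end{equation}

\subsection{Canonical representatives}

We compute in the pro-nilpotent Lie algebra $\fu\oplus\Q_\ell N_b$, in which $[N_b,z]=N_b(z)$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $w,w'\in\fv$ and $c\in\fu$ satisfy $\exp(\ad c)(N_b+w)=N_b+w'$. Then $c^{(0)}=0$ and $w=w'$. The same is true modulo any $W^n\fu$.
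\end{lemma}

\begin{proof}
The part of $M$-degree $2$ of the equation is $\exp(\ad c^{(0)})(N_b+w)=N_b+w'$. If $c_i^{(0)}$ were the first non-zero component of $c^{(0)}$, we would get $Nc_i^{(0)}=w_i-w_i'\in\fv$, contrary to~\eqref{eq:LN}.
\end{proof}

For $w\in\fv$ with $\varphi^kw=q^kw$, there is a continuous section $s_w$ of $U\rtimes G_k\to G_k$ given by $s_w(\varphi^k)=\varphi^k$ and $s_w(\sigma^k)=\exp(k(N_b+w))$.

\begin{proposition}\label{prop:normal}
Every continuous section $s$ of $U\rtimes G_k\to G_k$ is conjugate to exactly one $s_w$, by exactly one element of $U$.
\end{proposition}

\begin{proof}
An element of $U$ conjugating $s_w$ to $s_{w'}$ is fixed by $\varphi^k$, so its logarithm has $M$-degree $0$. Both uniqueness claims then follow from Lemma~\ref{lem:rigid}.

For existence, write $s(\varphi^k)=\exp(a)\varphi^k$ and $s(\sigma^k)=\exp(k(N_b+w))$ with $a,w\in\fu$. The relation between $\varphi^k$ and $\sigma^k$ gives
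\[
\exp(\ad a)(N_b+q^{-k}\varphi^kw)=N_b+w.
\]
Suppose inductively that $a_i=0$ and $w_i\in\fv$ for $i<n$. In $W$-degree $n$ the relation reads
\begin{equation}\label{eq:cocycle}
(q^{-k}\varphi^k-1)w_n=Na_n.
\end{equation}
Conjugating $s$ by $\exp(c)$ with $c\in\fu_n$ changes nothing in lower degrees, adds $(1-\varphi^k)c$ to $a_n$, and subtracts $Nc$ from $w_n$. We choose the components of $c$ of positive $M$-degree so that $a_n$ has $M$-degree $0$. Using~\eqref{eq:LN}, we choose $c^{(0)}$ so that $\Lambda w_n^{(2)}=0$. As $q^{-k}\varphi^k-1$ is invertible outside $M$-degree $2$, equation~\eqref{eq:cocycle} now shows that $w_n\in\fv$. Applying $\Lambda$ to~\eqref{eq:cocycle} gives $a_n=0$, and then $\varphi^kw_n=q^kw_n$. The product of the successive conjugating elements converges in $U$.
\end{proof}

Thus $\HH^1(G_k,U)$ is the graded subspace of $\fv$ fixed by $q^{-k}\varphi^k$. By (F1), the eigenvalues of this operator lie in a finitely generated multiplicative group, which is torsion-free for sufficiently divisible $k$. The fixed subspace then no longer grows when $k$ is replaced by a multiple. This proves the following.

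\begin{corollary}\label{cor:H1}
The map $[s_w]\mapsto w$ identifies $\varinjlim_L\HH^1(G_L,U)$ with a graded pro-finite-dimensional subspace of $\fv$.\qed
\end{corollary}

We regard $j(x)$ as an element of $\fv$ and put $N_x=N_b+j(x)$. A path $\pi$ from $b$ to $x$ defines a section $g\mapsto\pi^{-1}g(\pi)\cdot g$. By Proposition~\ref{prop:normal}, there is exactly one path $\pi_x$, the \emph{canonical path}, whose section is $s_{j(x)}$. We identify the path $\pi_yu\pi_x^{-1}$ from $x$ to $y$ with $u\in U$. The action of inertia on paths from $x$ to $y$ then becomes
\begin{equation}\label{eq:action}
\sigma^k\colon u\mapsto\exp(kN_y)\,u\,\exp(-kN_x).
\end{equation}

\section{A topological description of the inertia action}\label{s:PL}

In this section we fix a model $\mathcal X/\O_L$, and hence a set of vertices for $\Gamma$. We derive the form of the Picard--Lefschetz formula that we need, following the method of \cite{Oda,AMO}.

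\subsection{Dehn twists}

Let $\Sigma$ be the orientable punctured surface glued from pieces $\Sigma_v$ of genus $g(v)$ according to $\Gamma$. It has one simple closed curve for each edge and one puncture for each half-edge. Let $\tau$ be the product of the Dehn twists, all of the same handedness, about these curves.

\begin{proposition}\label{prop:PL}
Let $S\subset\mathcal X(\OO_{L^{\mathrm{nr}}})$ be a finite set of points with distinct reductions, at least one on each component. Place each $x\in S$ in $\Sigma_{\red(x)}$, outside the support of $\tau$. Then the pro-$\ell$ fundamental groupoids of $X_{\Kbar}$ and of $\Sigma$ on $S$ are isomorphic, compatibly with filling in the cusps, in such a way that $g\in I_L$ acts as $\tau^{t_\ell(g)/e(L/K)}$.
\end{proposition}

\begin{proof}
Marking $\mathcal D$ and $S$ makes $\overline{\mathcal X}$ a stable pointed curve over $\OO_{L^{\mathrm{nr}}}$. Let $B$ be the strict localisation, at its special fibre, of the moduli stack of such curves. By \cite[Theorem 2.7 and its proof]{Knu}, $B$ is a strict localisation of an affine space over $\Z$, and among its coordinates are functions $\epsilon_e$ such that the node $e$ deforms as $zz'=\epsilon_e$. Let $B^\circ$ be the locus where every $\epsilon_e$ is invertible.

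Over $B^\circ$, the pro-$\ell$ fundamental groupoids on $S$ of the fibres, with or without $\mathcal D$ removed, form inverse systems of finite \'etale covers \cite[XIII, \S4]{SGA1}. Every cover of $B^\circ$ is tame, since the divisors $\epsilon_e=0$ have generic points of characteristic $0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, every connected cover is therefore a quotient of one obtained by extracting prime-to-$p$ roots of the $\epsilon_e$. So $\pi_1(B^\circ)=\prod_e\widehat\Z^{(p')}(1)$.

We compare two points of $B$. The first is the $\OO_{L^{\mathrm{nr}}}$-point given by $\overline{\mathcal X}$. By regularity it sends each $\epsilon_e$ to a uniformiser, so $I_L$ maps diagonally to $\pi_1(B^\circ)$ by the tame character of $L$. The second has values in the henselian ring $\CC\{\epsilon\}$ of convergent power series. It sends each $\epsilon_e$ to $\epsilon$ and the other coordinates to $0$, and it lies over an embedding $\Z_{(p)}^{\mathrm{sh}}\hookrightarrow\CC$ taking our generator of $\Z_\ell(1)$ to the standard one. This point is a holomorphic family over a small disc, with smooth total space and dual graph $\Gamma$. The loop around $\epsilon=0$ maps to the standard generator of the diagonal in $\pi_1(B^\circ)$. By the classical Picard--Lefschetz theorem \cite[Chapter X, \S9]{ACG}, the nearby fibre with its marked points is $(\Sigma,S)$ and the monodromy is $\tau$.

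Since $B^\circ$ is connected, the stalks at the geometric generic points of these two families are $\pi_1(B^\circ)$-equivariantly isomorphic. Finally, $\tau$ is unipotent on homology, so it generates a pro-$\ell$ group of automorphisms of the pro-$\ell$ groupoid. Only the $\ell$-part of the tame character of $L$ therefore matters, and this is $t_\ell/e(L/K)$.
\end{proof}

\begin{corollary}\label{cor:factor}
If $\red(x)=\red(y)$, then $j(x)=j(y)$.
\end{corollary}

\begin{proof}
Take a model on which $x$ and $y$ are integral. Comparing both with a third point on the same component, we may assume that they reduce to distinct points, and so include them in $S$. A path joining them inside $\Sigma_{\red(x)}$ is fixed by $\tau$. Now use~\eqref{eq:action} and Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Generators and their homology classes}\label{ss:generators}

Take $S$ to consist of one point $x_v$ for each vertex $v$. Choose standard generators of $\pi_1(\Sigma_v,x_v)$: loops $\beta_{v,i},\beta_{v,i}'$ for $1\leq i\leq g(v)$, and a boundary loop $\delta_e$ for each edge or half-edge leaving $v$. For an edge $e$ from $v$ to $v'$, joining the tails of $\delta_e$ and $\delta_{\bar e}$ gives a path $\gamma_e$ from $x_v$ to $x_{v'}$. By Proposition~\ref{prop:PL}, $\sigma^k$ fixes all the loops. For the appropriate orientation of $\Sigma$ we have
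\begin{equation}\label{eq:relations}
\prod_i[\beta_{v,i}',\beta_{v,i}]\prod_{\partial_0e=v}\delta_e=1,\qquad
\delta_{\bar e}=\gamma_e\delta_e^{-1}\gamma_e^{-1},\qquad
\sigma^k(\gamma_e)=\gamma_e\delta_e^{kl(e)}.
\end{equation}

By Mayer--Vietoris, $e^*\mapsto[\delta_e]$ embeds $\HH^1(\Gamma,\Q_\ell)$ in $H=\fu_1$, and the quotient of $H$ by the span of all the loops is $\HH_1(\Gamma,\Q_\ell)$. The operator $N$ kills this span, and by~\eqref{eq:relations} it sends a class lying over a cycle $\alpha$ to $\sum_el(e)e^*(\alpha)[\delta_e]$. The cycle pairing $\sum_el(e)e^*\otimes e^*$ is positive definite, so the loops span $\ker N$ and the $[\delta_e]$ span $\operatorname{im}N$ in $H$. Comparing with (F2), we obtain:
\begin{enumerate}
\item[(F3)] The map $e^*\mapsto[\delta_e]$ is an isomorphism $\HH^1(\Gamma,\Q_\ell)\to\fu_1^{(2)}$. The components of $M$-degree $1$ of the classes $[\beta_{v,i}]$ and $[\beta'_{v,i}]$ span $\fu_1^{(1)}$.
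\end{enumerate}

\section{Height pairings and measures on the reduction graph}\label{s:harmonic}

Here we define the objects in Theorem~\ref{thm:kummer}, and check that they agree with those of \cite{BD}. None of them changes under subdivision of $\Gamma$ at rational points.

\subsection{The height pairing}

A \emph{function} $f$ on $\Gamma$ is continuous, polynomial on edges and affine on half-edges. We write $f_e(s)$ for its value at distance $s$ along $e$. A \emph{piecewise polynomial measure with log poles} is a formal sum
\[
\mu=\sum_eg_e\,|\dd s_e|+\sum_v\lambda_v\cdot v+\sum_h\lambda_h\cdot h
\]
with each $g_e$ a polynomial. In $\int f\,\dd\mu$, the term $\lambda_h\cdot h$ contributes $\lambda_hf(\partial_0h)$. The Laplacian is
\[
\nabla^2f=-\sum_ef_e''\,|\dd s_e|-\sum_v\Bigl(\sum_{\partial_0e=v}f_e'(0)\Bigr)\cdot v+\sum_hf_h'\cdot h.
\]
Integration by parts gives Green's formula
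\begin{equation}\label{eq:green}
\int f\,\dd(\nabla^2g)=\sum_e\int_0^{l(e)}f_e'g_e'\,\dd s.
\end{equation}
The kernel of $\nabla^2$ consists of the constants, and its image consists of the measures of total mass $0$ (see \cite{BF}; half-edge terms are removed by prescribing the slopes $f_h'$). The \emph{height pairing} of $\nabla^2f$ and $\nabla^2g$ is the quantity~\eqref{eq:green}. So $\langle y-x,\nabla^2f\rangle=f(y)-f(x)$, where we subdivide to make $x$ and $y$ vertices.

\subsection{The measures}

\begin{definition}\label{def:V}
Let $\mathring\LL$ be the free bigraded Lie algebra over $\Q$ on the following generators:
\begin{itemize}
\item $A=\HH^1(\Gamma,\Q)$ in bidegree $(1,0)$, and a copy $NA$ of it in bidegree $(1,2)$;
\item symbols $\mathsf b_{v,i},\mathsf b_{v,i}'$ in bidegree $(1,1)$, for each vertex $v$ and $1\leq i\leq g(v)$;
\item a symbol $\mathsf d_h$ in bidegree $(2,2)$, for each half-edge $h$.
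\end{itemize}
Put $\mathsf d_v=\sum_i[\mathsf b_{v,i}',\mathsf b_{v,i}]$, and let $\LL$ be the quotient of $\mathring\LL$ by the ideal generated by
\[
\rho=\sum_el(e)[Ne^*,e^*]+\sum_v\mathsf d_v+\sum_h\mathsf d_h.
\]
Let $N$ and $\Lambda$ be the derivations given by $\xi\mapsto N\xi$ and $N\xi\mapsto\xi$ respectively, for $\xi\in A$, and by zero on the other generators. They are partners and they kill $\rho$. We set $\V=\{w\in\LL^{(2)}:\Lambda w=0\}$.
\end{definition}

This is the Lie algebra of \cite[\S\S5--6]{BD}, where $NA$ is written as $\HH_1(\Gamma,\Q)$ by means of the cycle pairing. There $\V_n$ is defined as the kernel of $N^{n-1}$ on $\LL_n^{(2)}$. As this space has $\mathfrak{sl}_2$-weight $n-2$, that kernel equals the kernel of $\Lambda$. In particular $\V_1=0$.

\begin{construction}\label{cons:mu}
Set $\mu_1=0$ and
\begin{equation}\label{eq:mu2}
\mu_2=-\sum_e[e^*,Ne^*]\,|\dd s_e|+\sum_v\mathsf d_v\cdot v+\sum_h\mathsf d_h\cdot h.
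\end{equation}
Recursively, let $f_n$ be the function with $\nabla^2f_n=\mu_n$ and $f_n(\red(b))=0$, and define $\mu_n$ for $n\geq3$ by~\eqref{eq:recursion}.

These measures have total mass $0$. Indeed, the mass of $\mu_2$ is $\rho$, and for $n\geq3$ the mass of $\mu_n$ is a multiple of $\sum_v\bigl[\sum_{\partial_0e=v}e^*,f_{n-1}(v)\bigr]=0$. They take values in $\V_n$ by induction, because $\Lambda[e^*,Ne^*]=0$ and $\Lambda e^*=0$.
\end{construction}

In \cite[\S8]{BD}, the measures $\mu_1$ and $\mu_2$ are the same as above. For $n\geq3$, the measure $\mu_n$ is defined there to be\footnote{We have corrected an index in the inner integral, in accordance with \cite[\S8.1]{BD}.}
\begin{equation}\label{eq:BD}
-\sum_e\bigl[e^*,\,2f_{n-1,e}'-\zeta_e+\Pi(\zeta)_e\bigr]\,|\dd s_e|,\qquad\zeta_e=[e^*,f_{n-2,e}].
\end{equation}
Here, writing $\hat\zeta_e$ for the mean of $\zeta_e$ along $e$ and $\partial e=\partial_1e-\partial_0e$,
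\[
\Pi(\zeta)_e=\hat\zeta_e-\frac1{l(e)}\Bigl\langle\partial e,\sum_{e'}\hat\zeta_{e'}\,\partial e'\Bigr\rangle.
\]
The next lemma serves only to match the two definitions.

\begin{lemma}
For the functions $f_n$ of Construction~\ref{cons:mu}, the measure~\eqref{eq:BD} equals $\mu_n$.
\end{lemma}

\begin{proof}
We have $\Pi(f')=0$ for any function $f$. This is because $\sum_e\widehat{f'_e}\,\partial e$ is the Laplacian of the function which agrees with $f$ at vertices, is affine on edges and is constant on half-edges. Put $\eta_e=\frac{n-3}{n-2}f_{n-1,e}'-\zeta_e$, which is zero if $n=3$. If $n\geq4$, then~\eqref{eq:recursion} for $\mu_{n-1}$ shows that each $\eta_e$ is constant and that $\sum_e\eta_e\,\partial e=0$. In either case $\eta=\Pi(\eta)=-\Pi(\zeta)$, and so
\[
2f_{n-1}'-\zeta+\Pi(\zeta)=2f_{n-1}'-\frac{n-3}{n-2}f_{n-1}'=\frac{n-1}{n-2}f_{n-1}'.\qedhere
\]
\end{proof}

\section{Computing the Kummer map}\label{s:computation}

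We now prove Theorem~\ref{thm:kummer}. The point is that~\eqref{eq:sl2} strongly constrains the loops fixed by inertia.

\subsection{Loops fixed by inertia}

\begin{lemma}\label{lem:key}
Let $x\in X(\Kbar)$, and let $z\in\fu$ satisfy $[N_x,z]=0$. Put $r=z^{(2)}$ and $a=\Lambda r$. Then $z^{(0)}=0$, both $z^{(1)}$ and $a$ have $W$-degree $1$, and $[a,N_x]=Yr$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is a derivation killing $j(x)$, equation~\eqref{eq:sl2} gives $[\Lambda,\ad N_x]=Y$. Since $N_x$ is homogeneous of $M$-degree $2$, it commutes with each $z^{(m)}$. Hence $Yz^{(m)}=[\Lambda z^{(m)},N_x]$.

For $m=0,1$ this says that $Yz^{(m)}=0$, so $z^{(m)}$ has $W$-degree $m$. As $\fu_0=0$, we get $z^{(0)}=0$. For $m=2$ it says that $Yr=[a,N_x]$. Applying $\Lambda$ again gives $(Y-2)a=-Ya$. So $Ya=a$, and $a$ has bidegree $(1,0)$.
\end{proof}

\begin{lemma}\label{lem:flow}
In the situation of Lemma~\ref{lem:key}, put $r(s)=\exp(s\ad a)(r)$. Then
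\[
\exp(s\ad a)(N_x+sr)=N_x+\int_0^s(Y+1)r(t)\,\dd t,
\]
and the integral lies in $\fv$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $s$ in each $W$-degree, and they agree at $s=0$. The derivative of the left-hand side is
\[
\exp(s\ad a)\bigl(Yr+s[a,r]+r\bigr).
\]
This equals $(Y+1)r(s)$, because $Y$ is a derivation with $Ya=a$. Moreover $\Lambda r(s)=\exp(s\ad a)(a)=a$, so $\Lambda(Y+1)r(s)=(Y-1)a=0$.
\end{proof}

\subsection{The Kummer map along edges}

\begin{proposition}\label{prop:main}
For every model of $X$ there is a bigraded Lie algebra isomorphism $\theta\colon\LL_{\Q_\ell}\to\fu$, commuting with $\Lambda$, such that
\[
j(y)_n-j(x)_n=\theta\bigl(\langle\red(y)-\red(x),\mu_n\rangle\bigr)
\]
for all $n$ and all points $x,y$ whose reductions are vertices of the graph of this model.
\end{proposition}

\begin{proof}
We view the paths and loops of \S\ref{ss:generators} as elements of $U$, using canonical paths. By~\eqref{eq:action}, the logarithm of each loop at $x_v$ commutes with $N_{x_v}$, so Lemma~\ref{lem:key} applies to it. For each vertex $v$, and each edge or half-edge $e$, put
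\begin{gather*}
r_v=\sum_i\bigl[(\log\beta_{v,i}')^{(1)},(\log\beta_{v,i})^{(1)}\bigr],\\
r_e=(\log\delta_e)^{(2)},\qquad a_e=\Lambda r_e,\qquad r_e(s)=\exp(s\ad a_e)(r_e).
\end{gather*}
By Lemma~\ref{lem:key}, $r_v$ has bidegree $(2,2)$, while $(\log\delta_e)^{(1)}$ and $a_e$ depend only on the class $[\delta_e]\in\fu_1$. By (F3), $\log\delta_e$ therefore lies in $M$-degrees $\geq2$, and
\[
a_e=\Lambda[\delta_e],\qquad r_e(s)_1=[\delta_e]=Na_e.
\]
For a half-edge $h$ we have $[\delta_h]=0$. So $a_h=0$ and $Yr_h=0$, which means that $r_h$ has bidegree $(2,2)$.

\smallskip\noindent\emph{Step 1: Edges.} Let $e$ be an edge of length $l$, and put $x=x_{\partial_0e}$, $y=x_{\partial_1e}$ and $c=\log\gamma_e$. By~\eqref{eq:action}, the last relation in~\eqref{eq:relations} reads $\exp(kN_y)=\gamma_e\delta_e^{kl}\exp(kN_x)\gamma_e^{-1}$. Taking logarithms, and then the part of $M$-degree $2$, we find
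\[
N_y=\exp(\ad c^{(0)})(N_x+lr_e).
\]
On the other hand, $\exp(l\ad a_e)(N_x+lr_e)$ lies in $N_b+\fv$ by Lemma~\ref{lem:flow}. Lemma~\ref{lem:rigid}, applied to the logarithm of $\exp(c^{(0)})\exp(-la_e)$, shows that $c^{(0)}=la_e$. Hence
\[
j(y)=j(x)+\int_0^l(Y+1)r_e(s)\,\dd s.
\]
The second relation in~\eqref{eq:relations} now gives $r_{\bar e}=-r_e(l)$, so $r_{\bar e}(s)=-r_e(l-s)$. It follows that there is a $\fv$-valued function $J$ on $\Gamma$ with $J(v)=j(x_v)$ at every vertex and $J_e'(s)=(Y+1)r_e(s)$ along every edge and half-edge. In $W$-degree $n$ this says
\begin{equation}\label{eq:derivative}
J_{n,e}'(s)=(n-1)\,r_e(s)_n.
\end{equation}

\smallskip\noindent\emph{Step 2: The Laplacian.} The part of $M$-degree $2$ of the first relation in~\eqref{eq:relations} is $r_v+\sum_{\partial_0e=v}r_e=0$. Combining this with~\eqref{eq:derivative} and $r_e'(s)=[a_e,r_e(s)]$, we see that $J_1$ is constant and that
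\begin{align}
\nabla^2J_2&=-\sum_e[a_e,Na_e]\,|\dd s_e|+\sum_vr_v\cdot v+\sum_hr_h\cdot h,\label{eq:J2}\\
\nabla^2J_n&=-\frac{n-1}{n-2}\sum_e[a_e,J_{n-1,e}']\,|\dd s_e|\qquad(n\geq3).\label{eq:Jn}
\end{align}

\smallskip\noindent\emph{Step 3: The isomorphism.} Define $\theta$ on generators by
\[
e^*\mapsto a_e,\quad Ne^*\mapsto Na_e,\quad\mathsf b_{v,i}\mapsto(\log\beta_{v,i})^{(1)},\quad\mathsf b_{v,i}'\mapsto(\log\beta_{v,i}')^{(1)},\quad\mathsf d_h\mapsto r_h.
\]
This is well defined by (F3), it is bigraded, and it commutes with $\Lambda$. It kills $\rho$, because $\theta(\rho)$ is the total mass of the Laplacian~\eqref{eq:J2}.

The image of $\theta$ contains $\fu_1$ by (F3). By (F1), the quotient $\fu_2/[\fu_1,\fu_1]$ has $M$-degree $2$ and is spanned by the classes of the $\delta_h$, hence by the $r_h$. So $\theta$ is surjective. Now $\rho$ is the sum of the $\mathsf d_h$ and a non-degenerate bivector on a space of dimension $\dim H$. The presentation of $\LL_{\Q_\ell}$ is thus the same as the one in (F1), so $\dim\LL_n=\dim\fu_n$ for all $n$, and $\theta$ is an isomorphism.

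Comparing~\eqref{eq:J2} and~\eqref{eq:Jn} with~\eqref{eq:mu2} and~\eqref{eq:recursion} gives $\nabla^2J_n=\theta(\mu_n)$ by induction. With Corollary~\ref{cor:factor}, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
It remains to find one $\theta$ that works for all points. A bigraded homomorphism $\theta\colon\LL_{\Q_\ell}\to\fu$ is determined by finitely many coordinates, namely those of the images of the generators. Each condition
\[
j(x)_n=\theta\bigl(\langle\red(x)-\red(b),\mu_n\rangle\bigr)\qquad(x\in X(\Kbar),\ n>0)
\]
is polynomial in these coordinates. By the Hilbert basis theorem, finitely many of the conditions imply all the others. Apply Proposition~\ref{prop:main} to a model on which $b$ and the finitely many points involved are integral. Since $j(b)=0$, the resulting $\theta$ satisfies every condition. It commutes with $\Lambda$, so it restricts to a graded isomorphism $\V_{\Q_\ell}\to\fv$. We take $\iota$ to be the embedding of Corollary~\ref{cor:H1} followed by $\theta^{-1}$.
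\end{proof}

\section{Proof of the criterion for path-torsors}\label{s:injectivity}

Theorem~\ref{thm:oda} will follow from a statement about the graph alone.

\subsection{Injectivity in depth three}

\begin{theorem}\label{thm:inj}
If $x,y$ are distinct rational points of $\Gamma$, then $f_2(x)\neq f_2(y)$ or $f_3(x)\neq f_3(y)$.
\end{theorem}

Subdivide so that $x$ and $y$ are vertices, and let $\Gamma^c$ be $\Gamma$ without its half-edges. Call a vertex \emph{marked} if it has positive genus or carries a half-edge. By our definition of a model, every leaf of $\Gamma^c$ is marked. Since $X$ is hyperbolic, $\Gamma^c$ is not a circle without marked vertices. Call a $\Q$-valued function $G$ on $\Gamma^c$ \emph{balanced} if it vanishes at the marked vertices and
\begin{equation}\label{eq:balanced}
\sum_ee^*(\alpha)e^*(\alpha')\int_0^{l(e)}G_e\,\dd s=0\qquad\text{for all }\alpha,\alpha'\in\HH_1(\Gamma,\Q).
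\end{equation}
Taking $\alpha=\alpha'$ shows that a balanced function has mean $0$ on every circle in $\Gamma^c$.

\begin{lemma}\label{lem:balanced}
Suppose that $f_2(x)=f_2(y)$ and $f_3(x)=f_3(y)$. Then there is a balanced function $\Phi$ with $\nabla^2\Phi=y-x$. For each cycle $\alpha$, there is a balanced function $G$ with $G_e'=e^*(\alpha)\Phi_e$ on every edge.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:mu2} lifts $\mu_2$ to an $\mathring\LL$-valued measure $\mathring\mu$ of total mass $\rho$. Embed $\mathring\LL$ in the tensor algebra on its generators, and let $\pr$ be the projection which deletes the words ending in a letter from $A$. Then
\[
\pr\mathring\mu=-\sum_e(e^*\otimes Ne^*)\,|\dd s_e|+\sum_v\mathsf d_v\cdot v+\sum_h\mathsf d_h\cdot h.
\]
So a function is balanced exactly when its integral against $\pr\mathring\mu$ vanishes.

Choose $\Phi$ with $\nabla^2\Phi=y-x$, so that $\int\Phi\,\dd\mu_n=f_n(y)-f_n(x)$. By hypothesis $\int\Phi\,\dd\mathring\mu$ is a multiple of $\rho$. Adding a constant to $\Phi$ makes it zero, and then $\Phi$ is balanced.

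By~\eqref{eq:balanced}, the $A$-valued form $\Phi_ee^*\,\dd s$ has zero integral around every cycle. Hence there is an $A$-valued function $F$ with $F_e'=\Phi_ee^*$. By~\eqref{eq:recursion} and Green's formula,
\[
0=\int\Phi\,\dd\mu_3=-2\sum_e\int_0^{l(e)}[F_e',f_{2,e}']\,\dd s=-2\int[F,\dd\mu_2].
\]
Thus $\int[F,\dd\mathring\mu]$ lies in the part of bidegree $(3,2)$ of the ideal generated by $\rho$, which is $[A,\rho]$. Adding a constant to $F$ makes it zero. Applying $\pr$ then gives $\int F\otimes\dd(\pr\mathring\mu)=0$. So the function $G$ obtained by evaluating $F$ on $\alpha$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Suppose otherwise, and take $\Phi$ as in Lemma~\ref{lem:balanced}. It is non-constant and affine on edges. The sum of its outgoing slopes is $1$ at $x$, is $-1$ at $y$, and is $0$ at every other point. Let $T_+$ and $T_-$ be the open subsets of $\Gamma^c$ where $\Phi$ is positive and negative. Exchanging $x$ and $y$ if necessary, we assume that $T_+\neq\emptyset$.

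By the maximum principle every component of $T_+$ contains $y$, so $T_+$ is connected. Its closure $\overline T_+$ contains no circle, since $\Phi$ has mean $0$ on circles. So $\overline T_+$ is a tree. Its leaves are exactly the boundary points of $T_+$: a leaf lying in $T_+$ would be a leaf of $\Gamma^c$, where $\Phi$ vanishes, and a boundary point which is not a leaf would disconnect $T_+$.

Some leaf of $\overline T_+$ differs from $x$. There $\Phi$ vanishes and has a positive outgoing slope, so it also has a negative one. Thus $T_-\neq\emptyset$. The previous paragraph now applies to $T_-$, and $x\in T_-$. The outgoing slopes therefore sum to $0$ at every zero of $\Phi$, so $T_+$ and $T_-$ have the same boundary. We have shown that $\overline T_+$ and $\overline T_-$ are two trees which meet exactly in their common set of leaves $z_1,\dots,z_d$, where $d\geq2$.

Let $C$ be the circle which runs from $z_1$ to $z_2$ in $\overline T_+$ and returns in $\overline T_-$. Let $G$ be the balanced function which Lemma~\ref{lem:balanced} attaches to this cycle. Then $G$ increases strictly from $z_1$ to $z_2$ along both arcs of $C$, and it is constant on each edge outside $C$.

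Suppose that $d\geq3$. Let $m_\pm\in T_\pm$ be the centre of the tripod spanned by $z_1,z_2,z_3$ in $\overline T_\pm$. Let $Q_i$ be the arc from $m_+$ to $m_-$ formed by the two legs ending at $z_i$. These three arcs meet only at their ends. Applying~\eqref{eq:balanced} to the cycles $Q_3-Q_1$ and $Q_3-Q_2$ shows that $G$ has mean $0$ on $Q_3$. In the same way it has mean $0$ on $Q_1$. But $G$ is constant on $Q_3$, so $G(m_+)=G(m_-)=0$. Then $G<0$ on the interior of $Q_1$, a contradiction.

Suppose that $d=2$. Then $\Gamma^c=C\cup Z$, where $Z$ is the zero set of $\Phi$ and $C\cap Z=\{z_1,z_2\}$. As $G$ has mean $0$ on $C$, we have $G(z_1)<0<G(z_2)$. Each component of $Z$ contains $z_1$ or $z_2$, and $G$ is constant on it. So $Z$ has two components, and $G$ is a non-zero constant on each. Since $G$ is balanced, $Z$ contains no circle and no marked vertex. Hence $\Gamma^c$ is $C$ with two trees attached. All marked vertices lie in $Z$, so there are none, and $\Gamma^c$ has no leaves. It is therefore a circle without marked vertices, which is again a contradiction.
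\end{proof}

\subsection{Invariant paths}

\begin{proof}[Proof of Theorem~\ref{thm:oda}]
We take $b=x$. Clearly (3) implies (2).

If (1) holds, then $j(y)=0$ by Corollary~\ref{cor:factor}, so the canonical path $\pi_y$ is fixed by an open subgroup of $G_K$. By Proposition~\ref{prop:normal} it is the only path from $x$ to $y$ with open stabiliser. Its $G_K$-translates also have open stabilisers, so it is fixed by $G_K$. This proves (3).

Suppose that (2) holds. The group $\exp(\fu/W^4\fu)$ is at most $3$-step unipotent, so we may push the fixed path out to it. By~\eqref{eq:action} and Lemma~\ref{lem:rigid}, we get $j(y)\in W^4\fu$. By Theorem~\ref{thm:kummer}, both $f_2$ and $f_3$ then take the same value at $\red(x)$ and $\red(y)$. Theorem~\ref{thm:inj} gives $\red(x)=\red(y)$, which is (1).
\end{proof}

\end{document}
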